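\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{question}[defi]{Question}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Wb}{\overline{\mathrm{W}}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\hol}{\mathrm{H}}
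\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Triv}{\mathbf{Triv}}
\newcommand{\FL}{\mathbf{FLift}}

\begin{document}

\title{Frobenius liftings and trivializations of Hodge--Tate gerbes over arbitrary bounded prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(A,I)$ be a bounded prism and let $X$ be a smooth $p$-adic formal scheme over $A/I$. When $A/I$ is a perfect field, Yu proved the conjecture of Bhatt and Lurie that the Hodge--Tate gerbe of $X$ recovers the obstruction to lifting Frobenius modulo $p^2$. We determine when this gerbe is trivial over every bounded prism. It is trivial if and only if $X$ has a lifting to $A/I^2$ carrying compatible $\delta$-structures with coefficients in the rings $\W_n(A/I)/p$. For every crystalline prism we prove both the conjecture and that the Frobenius obstruction is the only obstruction. When $A/I$ is a mixed characteristic discrete valuation ring of ramification index $e$, the criterion asks for a $\delta$-structure modulo $(p)+\mathfrak m_A^N$ with $N=\lceil pe/(p-1)\rceil$, and we show that this exponent is optimal.
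\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $(A,I)$ be a bounded prism in the sense of Bhatt and Scholze (\cite{BS}), put $\Ab=A/I$, and let $X$ be a smooth $p$-adic formal scheme over $\Ab$ with tangent bundle $T$. Bhatt and Lurie (\cite{BL}) attach to $X$ a gerbe $X^\HT\to X$ banded by $T\{1\}^\sharp$, whose vector bundles are the Hodge--Tate crystals on $X$. A trivialization of this gerbe turns Hodge--Tate crystals into Higgs bundles. By \cite[Proposition 5.12]{BL}, a lifting of $X$ to a smooth formal $\delta$-scheme over $A$ provides a trivialization.

Suppose for the moment that $I=(p)$. Let $o_\HT\in\hol^2(X_{\mathrm{fpqc}},T^\sharp)$ be the class of $X^\HT$, and let $o_F\in\hol^2(X_{\mathrm{fpqc}},T\otimes\alpha_p)$ be the obstruction to lifting $X$ together with its Frobenius to $A/p^2$.

\begin{conj}[{\cite[Conjecture 5.14(a)]{BL}}]
For a crystalline prism $(A,(p))$, the map induced by $\Ga^\sharp\to\alpha_p$ sends $o_\HT$ to $o_F$.
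\end{conj}

Yu (\cite{Yu}) proved this when $\Ab$ is a perfect field, and obtained a map from trivializations to Frobenius liftings. Over any crystalline prism, Wang (\cite{Wang}) identified Hodge--Tate crystals with nilpotent Higgs bundles when $o_F=0$. He asked whether $o_F=0$ forces $o_\HT=0$, and made calculations towards this. Over a perfect field, the positive answer is stated in a footnote of \cite{Bhatt}. For families, Terentiuk (\cite{Ter}), following an argument of Bhatt, splits the de Rham gerbe by a Frobenius lifting, and he also describes its push-forward along $\Ga^\sharp\to\alpha_p$. The de Rham gerbe lives on the Frobenius twist of $X$, whereas the conjecture concerns $X$ itself.

Less is known in mixed characteristic. Liftability to $A/I^2$ governs the first step of the conjugate filtration (\cite[\S 3.2]{ALB}), but it is far from sufficient: the gerbe of a proper curve of genus at least $2$ is never trivial (see the discussion after \cite[Conjecture 5.14]{BL}). To our knowledge, the only general sufficient condition in the literature is a $\delta$-lifting over the whole of $A$.

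\begin{question}\label{question}
Over an arbitrary bounded prism, which kind of Frobenius lifting is equivalent to the triviality of $X^\HT$?
\end{question}

\subsection{Prismatic Frobenius liftings and the main theorem}

Write $\calO=\calO_X$. A \emph{lifting} of $X$ is a sheaf $\Ot$ of $A/I^2$-algebras with an identification $\Ot/I\Ot=\calO$ such that $I\otimes_A\calO\to I\Ot$ is bijective. Equivalently, it is a smooth formal lifting of $X$ over $A/I^2$.

\begin{defi}\label{defi:delta}
A \emph{coefficient ring} is an animated $\Fp$-algebra $\Lambda$ with a ring map $A/I^2\to\W_2(\Lambda)$. A \emph{$\delta$-structure with coefficients in $\Lambda$} on a lifting $\Ot$ is a map of $A/I^2$-algebras
\[\Delta:\Ot\longrightarrow\W_2\big(\Ot\otimes_{A/I^2}\Lambda\big)\]
which lifts the canonical map $\Ot\to\Ot\otimes_{A/I^2}\Lambda$.
\end{defi}

If $J\subset A$ is an ideal containing $(p,I^2)$, then $A/J$ is a coefficient ring via $a\mapsto(a,\delta(a))$, and we speak of a \emph{$\delta$-structure modulo $J$}. This is just a map $\delta:\Ot\to\Ot/J\Ot$ which extends the $\delta$ of $A$ and satisfies the identities of a $\delta$-ring. For $I=J=(p)$, it is a Frobenius lifting modulo $p^2$.

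The coefficient rings which answer Question \ref{question} are
\[\Lambda_n=\W_n(\Ab)\otimes^L_{\Z}\Fp\qquad(n\geq1).\]
Their structure maps come from the canonical $\delta$-map $w:A\to\W(\Ab)$ by the formula $a\mapsto(w(a),w(\delta a))$; see \S\ref{ss:witt}. They are ordinary rings when $\Ab$ is $p$-torsion free.

\begin{defi}
A \emph{prismatic Frobenius lifting} of $X$ is a lifting $\Ot$ with a compatible system of $\delta$-structures $\Delta_n$ with coefficients in $\Lambda_n$. We write $\FL(X/A)$ for the space of these, and $\Triv(X^\HT)$ for the groupoid of trivializations of $X^\HT$.
\end{defi}

\begin{theo}\label{theo:main}
Let $(A,I)$ be any bounded prism and let $X/\Ab$ be smooth. There are canonical functors
\[\FL(X/A)\longrightarrow\Triv(X^\HT)\longrightarrow\FL(X/A)\]
whose composite is isomorphic to the identity. In particular, $X^\HT$ is trivial if and only if $X$ has a prismatic Frobenius lifting.
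\end{theo}

In characteristic $p$ we obtain the conjecture in full, together with a positive answer to Wang's question. The ring $\Ab$ need not be perfect or reduced.

\begin{theo}\label{theo:crys}
Let $(A,(p))$ be any crystalline prism and let $X/\Ab$ be smooth.
\begin{enumerate}
\item The image of $o_\HT$ in $\hol^2(X_{\mathrm{fpqc}},T\otimes\alpha_p)$ is $o_F$.
\item There is a canonical functor from trivializations of $X^\HT$ to Frobenius liftings of $X$ over $A/p^2$, and it has a canonical section. In particular, $o_\HT=0$ if and only if $o_F=0$.
\end{enumerate}
\end{theo}

Here is the idea of the proof of Theorem \ref{theo:main}. As in \cite{BL} and \cite{Yu}, we view a trivialization as a section of $\W(\calO)\otimes^L_A\Ab\to\calO$. We rewrite such a section as a lifting $\Ot$ together with a map
\[s:\Ot\to\W(\calO)/pV\W(\calO),\]
where the quotient is suitably derived. The operator $\delta$ of the Witt vectors descends to a map from this quotient to $\W(\calO)/p$. Given a prismatic Frobenius lifting, there is a unique $s$ which commutes with $\delta$.

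Conversely, any $s$ gives an operator $\delta\circ s$, but its values lie in $\W_n(\calO)/p$, which is much larger than $\Ot\otimes\Lambda_n$. We construct a ring retraction of the former onto the latter, by induction on $n$. A retraction at level $n$ gives a $\delta$-structure with coefficients in $\Lambda_n$. This gives a Frobenius splitting over $\Lambda_n$, by the determinant argument of \cite{MS} and \cite{BTLM}. The splitting in turn gives a retraction at level $n+1$.

\subsection{Hodge--Tate gerbes over valuation rings}

Suppose that $\Ab=\calO_K$, where $K$ is a complete nonarchimedean field of mixed characteristic $(0,p)$. Assume either that $K$ is discretely valued, or that $K$ is algebraically closed and $A=A_{\inf}(\calO_K)$. Then $A/p$ is a valuation ring. We normalize its valuation $v$ so that a generator of $I$ has valuation $1$, and we put
\[J_c=\{a\in A: v(a\bmod p)\geq c\}.\]

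\begin{theo}\label{theo:val}
Let $X/\calO_K$ be smooth. If $K$ is algebraically closed, assume also that $X$ is proper. Then $X^\HT$ is trivial if and only if some lifting of $X$ to $A/I^2$ has a $\delta$-structure modulo $J_{p/(p-1)}$.
\end{theo}

Consider a Breuil--Kisin prism: $A=\W(k)[[u]]$ with $k$ perfect, $\delta(u)=0$, and $I$ generated by an Eisenstein polynomial $d$ of degree $e$. Then
\[J_{p/(p-1)}=(p,u^N),\qquad N=\Big\lceil\frac{pe}{p-1}\Big\rceil.\]
The crystalline case suggests the ideals $(p,I)$ or $(p,I^2)$ instead. The next theorem shows that neither gives a valid criterion in general.

\begin{theo}\label{theo:sharp}
Let $A$ be a Breuil--Kisin prism whose residue field $k$ contains $\overline{\mathbb F}_p$.
\begin{enumerate}
\item There is an elliptic curve $X/\calO_K$ which has a lifting with a $\delta$-structure modulo $(p,u^{N-1})$, but for which $X^\HT$ is nontrivial.
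\item Suppose that $p>2$, that $d=u^{p-1}+p$, and that $x\mapsto x^p-x$ is not surjective on $k$. Then there is an elliptic curve $X/\calO_K$ for which $X^\HT$ is trivial, but no lifting has a $\delta$-structure modulo $(p,u^{N+1})$. In particular, no lifting has one modulo $(p,I^2)$, and $X$ has no $\delta$-lifting over $A$.
\end{enumerate}
\end{theo}

\subsection{Notations}

\subsubsection*{Animated rings}

We refer to \cite[\S 5.1]{CS} for animation and square-zero extensions, and to \cite{Dr} for quasi-ideals.
\begin{enumerate}
\item Tensor products, fibre products and limits are derived. Quotients by ideals are the ordinary ones. A lift or a retraction of a map includes the choice of a homotopy.
\item A functor from finitely generated polynomial $\Z$-algebras to animated rings has a unique extension to animated rings which preserves sifted colimits, its \emph{animation}. Natural commutative diagrams and homotopy cartesian squares extend as well. Every animated $\Fp$-algebra has a natural endomorphism $\Frob$.
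\item A square-zero extension of $C$ by a connective module $M$ is given by a map $L_{C}\to M[1]$. It can be pushed out along any $C$-linear map $M\to M'$, and its formation commutes with sifted colimits.
\item A \emph{quasi-ideal} in a ring $C$ is a $C$-linear map $\partial:M\to C$ with $\partial(x)y=\partial(y)x$. Its cone $\Cone(M\to C)$ is an animated ring.
\end{enumerate}

\subsubsection*{Witt vectors and formal schemes}

\begin{enumerate}
\item We write $F$, $V$ and $\res$ for Frobenius, Verschiebung and restriction, and put $\W_0=0$. Recall that $FV=p$, $xV(y)=V(F(x)y)$ and $V(x)V(y)=pV(xy)$. The natural map $\delta:\W_{n+1}\to\W_n$ satisfies $F(x)=\res(x)^p+p\delta(x)$. The animation of $\W_n$ is the usual functor on ordinary rings.
\item For an $\Ab$-algebra $B$, let $w:A\to\W(B)$ be the $\delta$-map lifting $A\to B$. Put $\Wb_n(B)=\W_n(B)\otimes_A\Ab$ and $\Wb=\varprojlim\Wb_n$.
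\item We regard $\calO$ as a presheaf on the affine opens of $X$, and we apply functors of rings to it objectwise. Fpqc sites are cut off at a large cardinal, as in \cite{Yu}.
\end{enumerate}

\section{Frobenius liftings over a prism}

\subsection{Two quotients of the Witt vectors}\label{ss:witt}

For a polynomial $\Z$-algebra $B$, put
\[E_n(B)=\W_n(B)/p\W_n(B),\qquad Q_n(B)=\W_n(B)/pV\W_{n-1}(B),\]
and extend these functors by animation. For an ordinary ring $B$, we then have
\[E_n(B)=\Cone\big(\W_n(B)\xrightarrow{p}\W_n(B)\big),\qquad Q_n(B)=\Cone\big(V\W_{n-1}(B)\xrightarrow{p}\W_n(B)\big).\]
There are natural maps $Q_n\to E_n$. Note that $E_0=0$, $Q_1(B)=B$ and $E_n(\Ab)=\Lambda_n$. Put $Q=\varprojlim Q_n$.

\begin{lemma}\label{lemma:witt}
The following hold for $n\geq1$, compatibly with restriction.
\begin{enumerate}
\item The map $x\mapsto(\res(x),\delta(x))$ induces a ring map $\theta_n:Q_{n+1}\to\W_2(E_n)$ over $E_n$.
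\item Put $D_n=E_n\times_{E_{n-1}}\W_2(E_{n-1})$ and $\theta_0=0$. The square
\[\begin{tikzcd}
Q_{n+1}\ar{r}{\theta_n}\ar{d}&\W_2(E_n)\ar{d}\\
Q_n\ar{r}&D_n
\end{tikzcd}\]
is cartesian. Here the bottom map is given by $Q_n\to E_n$ and $\theta_{n-1}$.
\item The Frobenius of $E_n$ factors naturally as $E_n\to E_1\xrightarrow{\gamma_n}E_n$. The map $E_{n+1}\to E_1$ is naturally a square-zero extension by $E_n$, regarded as an $E_1$-module via $\gamma_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By animation, it suffices to evaluate on a polynomial $\Z$-algebra $B$. Then each $\W_n(B)$ is $p$-torsion free.

(1) The formula defines a ring map $\W_{n+1}(B)\to\W_2(\W_n(B))$. For $z\in\W_n(B)$, both $\res(pVz)$ and
\[\delta(pVz)=pz-p^{p-1}\res(Vz)^p\]
are divisible by $p$.

(2) Both vertical maps are surjective, as are the maps defining $D_n$. So it suffices to compare the kernels of the vertical maps. Let $G=\ker(E_n(B)\to E_{n-1}(B))$; its elements are the classes of the $V^{n-1}[b]$ with $b\in B$. The map $V$ identifies $G$ with the left kernel, and $y\mapsto(0,y)$ identifies $G$ with the right kernel. Since $\res(V^n[b])=0$ and $FV^n[b]=pV^{n-1}[b]$, we have $\theta_n(V^n[b])=(0,V^{n-1}[b])$. Thus $\theta_n$ induces the identity of $G$.

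(3) The map $V$ identifies $E_n(B)$ with the kernel of $E_{n+1}(B)\to E_1(B)$. This kernel has square zero because $V(x)V(y)=pV(xy)$. In particular, the Frobenius of $E_n(B)$ factors through $\gamma_n:b\mapsto[b^p]$. Finally, $[b]V(y)=V([b^p]y)$.
\end{proof}

\begin{lemma}\label{lemma:square}
Let $B$ be a $p$-adically complete $\Ab$-algebra. There are commutative squares of animated $A$-algebras
\[\begin{tikzcd}
A/I^2\ar{r}\ar{d}&Q_n(B)\ar{d}\\
\Ab\ar{r}&\Wb_n(B)
\end{tikzcd}\]
over $B$, natural in $n$, in $B$ and in the prism. The fibre of the right map is $I\otimes_AB$, on which $Q_n(B)$ acts through $B$. The induced map $I/I^2\to I\otimes_AB$ is $a\mapsto a\otimes1$. The same holds for $Q$ and $\Wb$.
\end{lemma}

\begin{proof}
For $a\in I$, write $w(a)=V(\epsilon(a))$. The map $\epsilon:I\to\W(B)$ is semilinear for $F\circ w$, and the image of $\epsilon(a)$ in $B$ is that of $\delta(a)$. As $I$ is locally generated by a distinguished element (\cite[Lemma 3.1]{BS}), these images generate the unit ideal of $B$. A Witt vector over the $p$-complete ring $B$ is a unit if its image in $B$ is. Hence the linearization $I\otimes_{A,Fw}\W_{n-1}(B)\to\W_{n-1}(B)$ of $\epsilon$ is a surjection of invertible modules, so it is bijective. In other words,
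\[\mu:I\otimes_AV\W_{n-1}(B)\to V\W_{n-1}(B),\qquad a\otimes Vz\mapsto V(\epsilon(a)z),\]
is an isomorphism of $\W_n(B)$-modules. It satisfies $p\mu(a\otimes Vz)=w(a)Vz$. Therefore $Q_n(B)$ is the cone of the multiplication map $I\otimes_AV\W_{n-1}(B)\to\W_n(B)$.

We obtain the required square by taking cones in the square of quasi-ideals
\[\begin{tikzcd}
(I\otimes_AI\to A)\ar{r}\ar{d}&(I\otimes_AV\W_{n-1}(B)\to\W_n(B))\ar{d}\\
(I\to A)\ar{r}&(I\otimes_A\W_n(B)\to\W_n(B)).
\end{tikzcd}\]
The claims about fibres follow from $\W_n(B)/V\W_{n-1}(B)=B$. The last claim follows by passing to the limit.
\end{proof}

We make $\Lambda_n$ a coefficient ring by the composite
\[A/I^2\to Q_{n+1}(\Ab)\xrightarrow{\theta_n}\W_2(\Lambda_n).\]
Its restriction to $A$ is induced by $a\mapsto(w(a),w(\delta a))$, since $w$ is a $\delta$-map.

\subsection{From $\delta$-structures to Frobenius splittings}

The next lemma adapts the classical proof that a Frobenius liftable smooth variety is Frobenius split (\cite{MS}, \cite[\S 2]{BTLM}).

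\begin{lemma}\label{lemma:split}
Let $\Ot$ be a lifting of $X$ with a $\delta$-structure $\Delta$ with coefficients in $\Lambda$. Put $C=\Ot\otimes_{A/I^2}\Lambda$ and $C'=C\otimes_{\Lambda,\Frob}\Lambda$, and let $F_{C/\Lambda}:C'\to C$ be the relative Frobenius. There is a $C'$-linear map $\sigma:C\to C'$, natural in $(\Lambda,\Ot,\Delta)$, such that $\sigma\circ F_{C/\Lambda}$ is an equivalence.
\end{lemma}

\begin{proof}
We may assume that $X$ has constant relative dimension $m$. Since $\Ot$ is $p$-completely smooth over $A/I^2$, the algebra $C$ is smooth over $\Lambda$. Put $\omega=\wedge^mL_{C/\Lambda}$ and $\omega'=\wedge^mL_{C'/\Lambda}$.

There is a natural $C'$-linear Cartier operator $\mathrm{Car}:\omega\to\omega'$, which is the usual one on $\pi_0$. To construct it over an animated base, animate in the pair $\Lambda\to C$ the $C'$-linear maps of complexes
\[\Omega^m_{C/\Lambda}[-m]\longleftarrow\Omega^{\geq m}_{C/\Lambda}\longrightarrow\tau^{\geq m}\Omega^\bullet_{C/\Lambda}\longleftarrow\Omega^m_{C'/\Lambda}[-m].\]
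The last map is given by the inverse Cartier isomorphism. The four animated functors commute with base change in $\Lambda$ and with \'etale localization in $C$, as one sees from the conjugate filtration of $\Omega^\bullet$ and the finite Hodge filtration of $\Omega^{<m}$. The two outer maps are equivalences for $\Fp\to\Fp[x_1,\dots,x_m]$. Hence they are equivalences for every smooth algebra of relative dimension $m$, and this defines $\mathrm{Car}$.

For ordinary $\Fp$-algebras $\Lambda\to C$, the formula
\[(x,y)\mapsto(x^p,\ x^{p-1}dx+dy)\]
defines a ring map from $\W_2(C)$ to the trivial square-zero extension $C\oplus\Omega^1_{C/\Lambda}$. It is compatible with $\W_2(\Lambda)\to\Lambda$, $(x,y)\mapsto x^p$. Animate this map, compose it with $\Delta$, and extend scalars to $\Lambda$. We get a $\Lambda$-algebra map $C'\to C\oplus L_{C/\Lambda}$ lifting $F_{C/\Lambda}$, that is, a $C$-linear map
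\[\xi:L_{C'/\Lambda}\otimes_{C'}C\to L_{C/\Lambda}.\]
Define $\sigma$ by tensoring the composite
\[\omega'\otimes_{C'}C\xrightarrow{\wedge^m\xi}\omega\xrightarrow{\mathrm{Car}}\omega'\]
with the inverse of $\omega'$.

It remains to check that $\sigma(1)=1$ in $\pi_0(C')$, which is a local question. Choose \'etale coordinates $x_1,\dots,x_m\in\Ot$, let $x_i'$ be their images in $\pi_0(C')$, and write $\Delta(x_i)=(x_i,y_i)$ on $\pi_0$. Then $\wedge^m\xi$ sends $dx_1'\wedge\dots\wedge dx_m'$ to
\[\bigwedge_i(x_i^{p-1}dx_i+dy_i)=(x_1\cdots x_m)^{p-1}dx_1\wedge\dots\wedge dx_m+(\text{an exact form}).\]
The Cartier operator sends this back to $dx_1'\wedge\dots\wedge dx_m'$.
\end{proof}

\section{The Hodge--Tate gerbe and its trivializations}

\subsection{A first reduction}

For an $\Ab$-algebra $B$ in which $p$ is nilpotent, $X^\HT(B)$ is the groupoid of $\Ab$-morphisms $\mathrm{Spec}(\Wb(B))\to X$. The map $X^\HT\to X$ is induced by $\Wb(B)\to B$ (\cite[\S 5]{BL}). A trivialization of the gerbe is a section of this map. Evaluating on the affine opens of $X$ modulo powers of $p$, we see that $\Triv(X^\HT)$ is the groupoid of $\Ab$-algebra sections of $\Wb(\calO)\to\calO$.

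\begin{prop}\label{prop:pairs}
The groupoid $\Triv(X^\HT)$ is equivalent to the groupoid of pairs $(\Ot,s)$, where $\Ot$ is a lifting of $X$ and $s:\Ot\to Q(\calO)$ is a map of $A/I^2$-algebras over $\calO$.
\end{prop}

\begin{proof}
The $A/I^2$-module $\Ab$ has the projective resolution
\[\cdots\to I^2\otimes_AA/I^2\to I\otimes_AA/I^2\to A/I^2.\]
It shows that every lifting satisfies $\Ot\otimes_{A/I^2}\Ab=\calO$ in the derived sense. Given $(\Ot,s)$, the composite $\Ot\to Q(\calO)\to\Wb(\calO)$ therefore extends to an $\Ab$-algebra section $\bar s:\calO\to\Wb(\calO)$.

Conversely, given a section $\bar s$, form the $A/I^2$-algebra
\[\Ot=\calO\times_{\Wb(\calO)}Q(\calO),\]
and let $s$ be the second projection. By Lemma \ref{lemma:square}, $\Ot$ is an extension of $\calO$ by the $\calO$-module $I\otimes_A\calO$, and the image of $a\in I$ in $\Ot$ is $a\otimes1$. Hence $\Ot$ is discrete and is a lifting. The section associated with $(\Ot,s)$ is $\bar s$ by construction.

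Finally, for any pair $(\Ot,s)$, the natural map $\Ot\to\calO\times_{\Wb(\calO)}Q(\calO)$ is a morphism of liftings. It is therefore an isomorphism.
\end{proof}

For a lifting $\Ot$, we write
\[\calO_n=\Ot\otimes_{A/I^2}\Lambda_n.\]
An $A/I^2$-algebra map $s_n:\Ot\to Q_n(\calO)$ over $\calO$ gives maps $\Ot\to E_j(\calO)$ for $j\leq n$. We denote their $\Lambda_j$-linear extensions by
\[t_j:\calO_j\to E_j(\calO).\]
The map $t_1$ is an equivalence, because $A/I^2\to\Lambda_1$ factors through $Q_1(\Ab)=\Ab$. We use it to identify $\calO_1$ with $E_1(\calO)$.

\subsection{From Frobenius liftings to trivializations}

\begin{prop}\label{prop:forward}
Let $(\Ot,(\Delta_n))$ be a prismatic Frobenius lifting. Consider the $A/I^2$-algebra maps $s=(s_n):\Ot\to Q(\calO)$ over $\calO$, equipped with compatible homotopies
\begin{equation}\label{eq:commute}
\theta_n\circ s_{n+1}\simeq\W_2(t_n)\circ\Delta_n
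\end{equation}
of $A/I^2$-algebra maps over $E_n(\calO)$. The space of these is contractible.
\end{prop}

\begin{proof}
Let $S_n$ be the space of pairs $(s_n,h_n)$, where $s_n:\Ot\to Q_n(\calO)$ is an $A/I^2$-algebra map over $\calO$, and $h_n$ is a homotopy $\theta_{n-1}s_n\simeq\W_2(t_{n-1})\Delta_{n-1}$ over $E_{n-1}(\calO)$. The space in the statement is $\varprojlim S_n$. Since $Q_1(\calO)=\calO$ and $E_0=0$, the space $S_1$ is a point. It suffices to show that the fibres of $S_{n+1}\to S_n$ are contractible.

Fix $(s_n,h_n)$. The essential point is that $s_n$ already determines $t_n$. Let $P$ be the space of $A/I^2$-algebra maps $\Ot\to\W_2(E_n(\calO))$ which lift
\[\Ot\xrightarrow{s_n}Q_n(\calO)\to D_n(\calO).\]
By Lemma \ref{lemma:witt}(2), the map $s_{n+1}\mapsto\theta_ns_{n+1}$ is an equivalence from the space of lifts of $s_n$ to $P$. The homotopy $h_n$ makes $\W_2(t_n)\Delta_n$ a point of $P$. A lift of $h_n$ to $h_{n+1}$ is precisely a path in $P$ from $\theta_ns_{n+1}$ to this point. So the fibre is the space of paths in $P$ with a fixed end point, which is contractible.
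\end{proof}

\subsection{From trivializations to Frobenius liftings}

\begin{prop}\label{prop:retract}
Let $(\Ot,s)$ be a pair as in Proposition \ref{prop:pairs}. Then the map of towers of animated rings $(t_n:\calO_n\to E_n(\calO))_{n\geq1}$ has a retraction $(r_n)_{n\geq1}$, functorial in $(\Ot,s)$.
\end{prop}

\begin{proof}
Put $r_1=t_1^{-1}$. Suppose that a retraction $r_n$ of $t_n$ is given. It is a map of $\Lambda_n$-algebras, so
\begin{equation}\label{eq:newdelta}
\Delta_n:=\W_2(r_n)\circ\theta_n\circ s_{n+1}:\Ot\to\W_2(\calO_n)
\end{equation}
is a $\delta$-structure with coefficients in $\Lambda_n$. Let $\sigma_n:\calO_n\to\calO_n'$ be the map which Lemma \ref{lemma:split} attaches to it. By Lemma \ref{lemma:witt}(3),
\[\calO_n'=\calO_n\otimes_{\Lambda_n,\Frob}\Lambda_n=\calO_1\otimes_{\Lambda_1,\gamma_n}\Lambda_n.\]
Let $j_n:\calO_n'\to E_n(\calO)$ be the $\Lambda_n$-linear extension of $\gamma_n:\calO_1=E_1(\calO)\to E_n(\calO)$. Over the Frobenius of $\Lambda_n$, we have
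\[t_n\circ\Frob\simeq\Frob\circ t_n\simeq\gamma_n\circ(\calO_n\to\calO_1).\]
Taking linear extensions gives $j_n\simeq t_n\circ F_{\calO_n/\Lambda_n}$. Regard $E_n(\calO)$ as an $\calO_n'$-algebra via $j_n$. Then
\[\rho_n=\sigma_n\circ r_n:E_n(\calO)\to\calO_n'\]
is $\calO_n'$-linear, and $\rho_nj_n\simeq\sigma_nF_{\calO_n/\Lambda_n}$ is an equivalence. In particular, $\rho_n$ is $\calO_1$-linear for the action of $\calO_1$ on $E_n(\calO)$ through $\gamma_n$.

By Lemma \ref{lemma:witt}(3), $E_{n+1}(\calO)$ is a square-zero extension of $\calO_1$ by this module $E_n(\calO)$. Push it out along $\rho_n$. We get a square-zero extension $E'$ of $\calO_1$ by $\calO_n'$, and a ring map $\pi:E_{n+1}(\calO)\to E'$ over $\calO_1$.

The same lemma, applied to $\Ab$, says that the fibre of $\Lambda_{n+1}\to\Lambda_1$ is the $\Lambda_1$-module $\gamma_{n*}\Lambda_n$. By base change, the fibre of $\calO_{n+1}\to\calO_1$ is $\calO_n'$. The map induced by $t_{n+1}$ on fibres is the linear extension of $\Lambda_n\to E_n(\calO)$, which is $j_n$. We thus have maps of fibre sequences
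\[\begin{tikzcd}
\calO_n'\ar{r}\ar{d}{j_n}&\calO_{n+1}\ar{r}\ar{d}{t_{n+1}}&\calO_1\ar[d,equal]\\
E_n(\calO)\ar{r}\ar{d}{\rho_n}&E_{n+1}(\calO)\ar{r}\ar{d}{\pi}&\calO_1\ar[d,equal]\\
\calO_n'\ar{r}&E'\ar{r}&\calO_1.
\end{tikzcd}\]
Hence $\pi t_{n+1}$ is an equivalence, and $r_{n+1}=(\pi t_{n+1})^{-1}\pi$ is a retraction of $t_{n+1}$ over $\calO_1$.

In particular, $r_2$ is compatible with $r_1$. Suppose that $r_n$ is compatible with $r_{n-1}$. Then $\Delta_n$ is compatible with $\Delta_{n-1}$, so $\rho_n$ is compatible with $\rho_{n-1}$ by the naturality in Lemma \ref{lemma:split}. The restriction $E_{n+1}(\calO)\to E_n(\calO)$ is a map of square-zero extensions of $\calO_1$. It therefore induces a map between the two push-outs, and this makes $r_{n+1}$ compatible with $r_n$. No choices were made, so the construction is functorial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
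Identify $\Triv(X^\HT)$ with the groupoid of pairs $(\Ot,s)$ by Proposition \ref{prop:pairs}. The first functor is given by Proposition \ref{prop:forward}. The second sends $(\Ot,s)$ to $\Ot$ with the $\delta$-structures \eqref{eq:newdelta}. If $s$ comes from $(\Ot,(\Delta_n))$, then \eqref{eq:commute} gives
\[\W_2(r_n)\theta_ns_{n+1}\simeq\W_2(r_nt_n)\Delta_n\simeq\Delta_n,\]
naturally and compatibly in $n$.
\end{proof}

\subsection{Crystalline prisms and the cohomology class}

In this subsection $I=(p)$, so that $A$ is $p$-torsion free. A \emph{Frobenius lifting} of $X$ is a lifting $\Ot$ with an endomorphism $\phi$ which lifts the Frobenius of $\calO$ and is compatible with that of $A$. Multiplication by $p$ identifies $\calO$ with $p\Ot$. So the formula $\phi(x)=x^p+p\delta(x)$ identifies such endomorphisms with $\delta$-structures modulo $p$, that is, with $A$-algebra maps $g:\Ot\to\W_2(\calO)$ over $\calO$.

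We recall the definition of $o_F$. Consider the complex of Zariski sheaves
\[\calK=\big[T=\mathrm{Der}_{\Ab}(\calO,\calO)\longrightarrow\mathrm{Der}_{\Ab}(\calO,F_*\calO)=T\otimes F_*\calO\big]\]
in degrees $-1$ and $0$, whose differential sends $D$ to $D^{(p)}:x\mapsto D(x)^p$. Frobenius liftings exist locally, and any two liftings $\Ot$ are locally isomorphic. For fixed $\Ot$, the maps $g$ form a torsor under $\calK^0$, with $c$ acting by $g\mapsto g+Vc$. The automorphisms of $\Ot$ are the maps $1-pD$ with $D\in T$, and $1-pD$ is an isomorphism
\[(\Ot,g)\to(\Ot,g+VD^{(p)}).\]
Hence the Zariski stack $\calF$ of Frobenius liftings is a torsor under the Picard stack of $\calK$. Its class is $o_F\in\hol^1(X_{\mathrm{Zar}},\calK)$. For reduced $X$, we have $\calK\simeq T\otimes F_*\calO/\calO$, and this is the class used in \cite{MS} and \cite{Yu}.

Let $\nu$ be the projection from the fpqc topos to the Zariski topos. The resolution of $\alpha_p$ by $F:\Ga\to F_*\Ga$ gives $R\nu_*(T\otimes\alpha_p)=\calK[-1]$. Hence
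\[\hol^2(X_{\mathrm{fpqc}},T\otimes\alpha_p)=\hol^1(X_{\mathrm{Zar}},\calK).\]
Under this identification, the class of a gerbe is the class of its Zariski stack of sections, viewed as a $\calK$-torsor.

\begin{proof}[Proof of Theorem \ref{theo:crys}]
(1) For an $\Ab$-algebra $B$, multiplication by $p$ on $\W_2(B)$ factors through the quasi-ideal $B\to\W_2(B)$, $b\mapsto V(b^p)$. Let $\calR(B)$ be its cone. The projections define a map of quasi-ideals
\[\big(\W(B)\xrightarrow{p}\W(B)\big)\to\big(B\to\W_2(B)\big),\]
and hence a map $\Wb\to\calR$ of $\Ab$-algebra stacks over $\Ga$. Since $p=VF$, the induced map on fibres over $\Ga$ is
\[\Cone(F:\W\to F_*\W)\to\Cone(F:\Ga\to F_*\Ga).\]
This is the natural map $\Ga^\sharp[1]\to\alpha_p[1]$. By deformation theory, as in \cite[Proposition 5.12]{BL}, the stack $B\mapsto X(\calR(B))$ is thus a gerbe over $X$ banded by $T\otimes\alpha_p$, and it is the push-forward of $X^\HT$. Its sections are the $\Ab$-algebra sections of $\calR(\calO)\to\calO$. It suffices to give a $\calK$-equivariant functor from $\calF$ to these sections, since an equivariant functor between torsors is an equivalence.

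A Frobenius lifting $(\Ot,g)$ gives a map of quasi-ideals
\[(\id,g):\big(\calO\xrightarrow{p}\Ot\big)\to\big(\calO\to\W_2(\calO)\big)\]
under $(A\xrightarrow{p}A)$. On cones, it induces a section $s_g:\calO\to\calR(\calO)$, functorially in $(\Ot,g)$.

The square-zero extension $\calR(\calO)\to\calO$ is the push-out of $\W_2(\calO)\to\calO$ along $F_*\calO\to\Cone(\calO\to F_*\calO)$. Hence $c\in\calK^0$ carries $s_g$ to $s_{g+Vc}$. The morphism $D:c\to c+D^{(p)}$ acts by the homotopy
\[\Ot\to\calO\xrightarrow{D}\calO\]
from $(\id,g+Vc)$ to $(\id,g+Vc+VD^{(p)})$. On the other hand, this same map is the homotopy from $1-pD$ to the identity of the quasi-ideal $(\calO\to\Ot)$. So the isomorphism $1-pD$ of Frobenius liftings induces the same isomorphism of sections as $D$ does. This proves equivariance.

(2) Push-forward and the equivalence in (1) give the functor from trivializations to Frobenius liftings. The map $Q\to\Wb\to\calR$ factors through the projection $Q\to Q_2\to\W_2$. So, in terms of Proposition \ref{prop:pairs}, the functor sends $(\Ot,s)$ to $\Ot$ with the map
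\begin{equation}\label{eq:g}
\Ot\xrightarrow{s_2}Q_2(\calO)\xrightarrow{\theta_1}\W_2(E_1(\calO))\to\W_2(\pi_0E_1(\calO))=\W_2(\calO).
\end{equation}

The reductions $\Ab\to\Lambda_n$ of $w$ modulo $p$ form a compatible system of maps of coefficient rings. To check this, we must compare two compatible systems of maps from $A/p^2=A\otimes^L_\Z\Z/p^2$ to the rings $\W_2(\Lambda_n)$, and we may do so on each tensor factor. On $A$ they agree because $w$ is a $\delta$-map. On $\Z/p^2$, naturality for $(\Z_p,(p))\to(A,(p))$ shows that both factor through
\[\W_2\big(\varprojlim E_n(\Fp)\big)=\W_2(\Fp)=\Z/p^2,\]
so they agree there too.

Thus a Frobenius lifting $(\Ot,g)$ gives a prismatic Frobenius lifting by extension of coefficients. Proposition \ref{prop:forward} then gives a pair $(\Ot,s)$. By \eqref{eq:commute} for $n=1$, the map \eqref{eq:g} for this pair is $g$. This is the required section.
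\end{proof}

\section{The criterion over valuation rings and its optimality}

\subsection{Reduction to a single ideal}

Let $(A,I)$ and $K$ be as in Theorem \ref{theo:val}, and write $I=(d)$. If $K$ is discretely valued, then $A$ is a regular local ring of dimension two. We have $p\notin\mathfrak m_A^2$, since $\delta(\mathfrak m_A^2)\subset\mathfrak m_A$ and $\delta(p)$ is a unit. So $A/p$ is indeed a discrete valuation ring. If $K$ is algebraically closed, then $A/p$ is the tilt of $\calO_K$.

Normalize the valuation $v$ of $K$ by $v(p)=1$. The two valuations agree on nonzero elements of the common quotient $\calO_K/p=A/(p,d)$. The rings $\Lambda_n$ are now discrete. Put
\[c_n=1+p^{-1}+\dots+p^{-(n-1)}.\]
This sequence increases to $p/(p-1)$.

\begin{lemma}\label{lemma:kernel}
For $x\in\calO_K$, we have $[x]=0$ in $\Lambda_n$ if and only if $v(x)\geq c_n$. The kernel of $A\to\Lambda_n$ is $J_{c_n}$.
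\end{lemma}

\begin{proof}
Let $(a_0,a_1,\dots)$ be the Witt coordinates of $1/p\in\W(\mathbb Q)$. They satisfy $\sum_{i\leq j}p^ia_i^{p^{j-i}}=1/p$. We claim that $v(a_j)=-(1+p+\dots+p^j)$. This is clear for $j=0$. For $j\geq1$, by induction the term of index $i<j$ has valuation $i-(p^{j-i}+\dots+p^j)$. This is smallest exactly for $i=j-1$, where it is less than $-1$. Hence $j+v(a_j)=j-1-(p+\dots+p^j)$, which proves the claim. The coordinates of $[x]/p\in\W(K)$ are $x^{p^j}a_j$. They are integral for all $j<n$ if and only if $v(x)\geq c_n$.

The kernel of $A\to\Lambda_1$ is $(p,d)=J_1$. Let $n\geq2$ and $b\in A$, with image $\bar b\in\calO_K$. In $\Lambda_n$ we have
\begin{equation}\label{eq:db}
w(db)=V\big(\epsilon(d)\,Fw(b)\big)=V\big(\epsilon(d)[\bar b^{\,p}]\big).
\end{equation}
Here $\epsilon(d)$ is a unit and $V:\Lambda_{n-1}\to\Lambda_n$ is injective. So \eqref{eq:db} vanishes if and only if $v(\bar b)\geq c_{n-1}/p=c_n-1$. As $c_n-1\leq1$, this means that $db\in J_{c_n}$.
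\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:val}]
Put $J=J_{p/(p-1)}$. By Lemma \ref{lemma:kernel}, there are compatible maps of coefficient rings $A/J\to\Lambda_n$. So a $\delta$-structure modulo $J$ gives a prismatic Frobenius lifting, and $X^\HT$ is trivial by Theorem \ref{theo:main}.

Conversely, if $X^\HT$ is trivial, that theorem gives a prismatic Frobenius lifting $(\Ot,(\Delta_n))$. We show that $\Ot$ has a $\delta$-structure modulo $J$.

Suppose first that $K$ is discretely valued. Choose $n\geq2$ with $J_{c_n}=J$. It suffices to find a ring retraction of $A/J\hookrightarrow\Lambda_n$. Both rings are square-zero extensions of $\calO_K/p$, with kernels
\[M_0=J_1/J\ \subset\ M=V\Lambda_{n-1}.\]
Let $\mathfrak a=\{x\in\calO_K:v(x)\geq c_n-1\}$. By Lemmas \ref{lemma:witt}(3) and \ref{lemma:kernel}, $M$ is killed by $\mathfrak a$, and $M_0$ is free of rank one over $\calO_K/\mathfrak a$. This ring is self-injective, so $M=M_0\oplus M'$ for some submodule $M'$. Then $M'$ is an ideal of $\Lambda_n$, and $A/J\to\Lambda_n/M'$ is an isomorphism, as required.

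Suppose next that $K$ is algebraically closed and $X$ is proper. The Frobenius $\phi$ of $A$ is bijective and $Fw=w\phi$. So \eqref{eq:db} shows by induction on $n$ that $A\to\Lambda_n$ is surjective. Thus $\Lambda_n=A/J_{c_n}$.

Let $Y$ be the smooth proper $A/J$-scheme with structure sheaf $\Ot/J\Ot$. The $\delta$-structures modulo $J$ form a Zariski torsor under $\mathrm{Der}_{A/J}(\calO_Y,F_*\calO_Y)=F^*T_Y$, where $F$ is the absolute Frobenius. The reduction of this torsor modulo $J_{c_n}$ is the torsor of $\delta$-structures modulo $J_{c_n}$, which is trivial. Represent $R\Gamma(Y,F^*T_Y)$, compatibly with base change, by a bounded complex $P^\bullet$ of finite free $A/J$-modules. Put $H=\mathrm{coker}(P^0\to P^1)$. The class of the torsor is then an element of $\bigcap_nJ_{c_n}H$.

The module $H$ is finitely presented over the valuation ring $A/p$ and is killed by $J$. It is therefore a finite direct sum of modules $A/J_c$ with $c\leq p/(p-1)$. Hence the intersection is zero, and the torsor is trivial.
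\end{proof}

\begin{cor}
Let $k$ be a perfect field of characteristic $p$ and let $X$ be a smooth formal $\W(k)$-scheme. If the Frobenius of $X_k$ lifts to $X_{\W_2(k)}$, then the Hodge--Tate gerbe of $X$ relative to $(\W(k)[[u]],(u-p))$ is trivial.
\end{cor}

\begin{proof}
The Frobenius lifting gives a map $\calO\to\W_2(\calO/p)$ compatible with $\W(k)\to\W_2(k)$. By extension of scalars, the lifting $\calO\otimes_{\W(k)}A/I^2$ has a $\delta$-structure modulo $(p,u^2)=J_{p/(p-1)}$.
\end{proof}

\subsection{Ordinary elliptic curves}

Let $A$ be as in Theorem \ref{theo:sharp}. Fix an ordinary elliptic curve over $\overline{\mathbb F}_p$, and let $\calE$ be the universal formal deformation of its base change to $k$. We use the following facts from Serre--Tate theory (\cite[\S\S 2, 4.1]{Katz}). The base of $\calE$ is $S=\W(k)[[q-1]]$. Let $\phi$ be the Frobenius lifting of $S$ with $\phi(q)=q^p$. Then the quotient of $\calE$ by its canonical subgroup is $\phi^*\calE$, and the quotient map lifts the relative Frobenius. Thus $\calE$ is a formal $\delta$-scheme over $S$, where $\delta(q)=0$.

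For $\tilde q\in1+\mathfrak m_A$, let $\calE_{\tilde q}$ be the pull-back of $\calE$ along $S\to A/I^2$, $q\mapsto\tilde q$.

\begin{lemma}\label{lemma:elliptic}
Let $J=(p,u^m)$ with $1\leq m\leq 2e$. Then $\calE_{\tilde q}$ has a $\delta$-structure modulo $J$ if and only if $\delta(\tilde q)\in J$.
\end{lemma}

\begin{proof}
Let $Y$ be the reduction of $\calE_{\tilde q}$ modulo $J$. Consider the $\W(k)$-algebra maps $f_0,f_1:S\to\W_2(A/J)$ given by $f_0(q)=(\tilde q,0)$ and $f_1(q)=(\tilde q,\delta(\tilde q))$. A $\delta$-structure modulo $J$ is a map $\calO_\calE\to\W_2(\calO_Y)$ over $\calO_Y$ which extends $f_1$. The $\delta$-structure of $\calE$ gives such a map extending $f_0$.

So we must decide whether the derivation $S\to F_*(A/J)$ with $q\mapsto\delta(\tilde q)$ extends to a derivation $\calO_\calE\to F_*\calO_Y$. The obstruction is
\[\delta(\tilde q)\cdot F^*\kappa\in\hol^1(Y,F^*T_Y),\]
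where $\kappa\in\hol^1(Y,T_Y)$ is the Kodaira--Spencer class of $\partial/\partial q$. Both cohomology groups are free of rank one over $A/J$. The class $\kappa$ is a generator by universality. Since $T_Y$ is trivial and the special fibre is ordinary, $F^*\kappa$ is a generator too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
We take $X$ to be the reduction of $\calE_{\tilde q}$ modulo $I$, for a suitable $\tilde q$. The origin of $X$ extends to every lifting. So, by universality, the liftings of $X$ are the curves $\calE_{\tilde q+db}$ with $b\in A$. The identities of a $\delta$-ring give
\begin{equation}\label{eq:change}
\delta(\tilde q+db)\equiv\delta(\tilde q)+\delta(d)b^p-\tilde q^{\,p-1}u^eb\pmod{(p,u^{2e})},
\end{equation}
and $\delta(d)$ is a unit. Note also that $e<N\leq2e$, and that
\[\delta(1+[a]u^m)\equiv-au^m\pmod{(p,u^{m+1})}\qquad(a\in k,\ m\geq1).\]

(1) Take $\tilde q=1+u^{N-1}$. By Lemma \ref{lemma:elliptic}, $\calE_{\tilde q}$ has a $\delta$-structure modulo $(p,u^{N-1})$. Write $e=(p-1)l+r$ with $1\leq r\leq p-1$. Then $N-1=pl+r$ is prime to $p$.

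Let $j$ be the $u$-adic order of $b$ modulo $p$. If $j\geq e/(p-1)$, the last two terms of \eqref{eq:change} have order at least $N$. If $j<e/(p-1)$, their sum has order exactly $pj$, which is different from $N-1$. In both cases $\delta(\tilde q+db)\notin(p,u^N)$. By Lemma \ref{lemma:elliptic} and Theorem \ref{theo:val}, $X^\HT$ is nontrivial.

(2) Here $N=p$, $N+1\leq2e$, and $\delta(d)\equiv1$ modulo $(p,u)$. Choose $a\in k$ not of the form $x^p-x$, and take $\tilde q=1+[a]u^p$. Then $\delta(\tilde q)\in(p,u^N)$, so $X^\HT$ is trivial.

Suppose that $\delta(\tilde q+db)\in(p,u^{p+1})$, and write $b\equiv b_0+b_1u+\cdots$ modulo $p$. The constant term of \eqref{eq:change} gives $b_0=0$. The coefficient of $u^p$ then gives $b_1^p-b_1=a$, a contradiction. We conclude by Lemma \ref{lemma:elliptic}.
\end{proof}

\end{document}
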